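\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}

\title{Paths with many blocks in oriented graphs\\ of large minimum semi-degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stein conjectured that an oriented graph of minimum semi-degree greater than $k/2$ contains all orientations of the path of length $k$. For arbitrary host graphs this was known only for paths with at most two blocks and for anti-directed paths. We prove the conjecture, with its exact degree bound and for all large $k$, for every path with at most $ck$ blocks, where $c>0$ is an absolute constant, and for all but an exponentially small proportion of the $2^k$ orientations. More generally, it holds for every long path whose middle part is not close to a path in which every second vertex is a source or a sink.
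\end{abstract}

\section{Introduction}

An \emph{oriented graph} is a finite digraph with no loops, parallel arcs or directed cycles of length two. We write $N^+(v)$ and $N^-(v)$ for the out- and in-neighborhood of a vertex $v$. The \emph{minimum semi-degree} $\delta^0(D)$ is the smallest size of any of these sets in $D$. The \emph{length} of an oriented path is its number of arcs, and its \emph{blocks} are its maximal directed subpaths. A path is \emph{anti-directed} if all its blocks have length one.

Arbitrarily oriented paths are well understood in very dense hosts. Thomason \cite{Th} proved that a large tournament contains every orientation of a Hamiltonian path, and Havet and Thomass\'e \cite{HT} showed that there are only three exceptional tournaments. Kelly \cite{K} found every orientation of a Hamiltonian cycle in $n$-vertex oriented graphs with $\delta^0\ge(3/8+o(1))n$, and Wang, Wang and Zhang \cite{WWZ} determined the exact threshold. For hosts of arbitrary order, the starting point is a theorem of Jackson.

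\begin{theorem}[\cite{J}]
If $D$ is an oriented graph with $\delta^0(D)\ge d$, then $D$ has a directed path of length $2d$.
\end{theorem}

Stein proposed that the orientation of the path should hardly matter.

\begin{conjecture}[\cite{S}]\label{conj}
An oriented graph $D$ with $\delta^0(D)>k/2$ contains all oriented paths of length $k$.
\end{conjecture}

For odd $k$, a regular tournament on $k$ vertices shows that the bound cannot be lowered for any orientation. Besides the results above, the following is known.
\begin{itemize}
\item[(1)] Gao and Lo \cite{GL} proved Conjecture~\ref{conj} for anti-directed paths, after a series of weaker bounds including \cite{KS,GS}.
\item[(2)] Chen, Hou and Zhou \cite{CHZ} proved it for paths with two blocks. The bound $3k/4$ was obtained in \cite{PT}, and there are bipartite and Ore-type versions \cite{CCHZ,ZZG}.
\item[(3)] Stein and Trujillo-Negrete \cite{ST} proved it for hosts with no oriented $4$-cycle.
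\end{itemize}
For general hosts, these results cover $O(k)$ of the $2^k$ orientations. Chen, Hou and Zhou \cite{CHZ} asked about paths with three or more blocks.

An internal vertex of an oriented path is a \emph{turn} if it is a source or a sink, and a \emph{through vertex} otherwise. A \emph{defect} is a subpath of odd length whose ends are through vertices and whose internal vertices are all turns. For example, three consecutive arcs of a block give a defect of length one. A path has no defect precisely when every second vertex is a source or a sink. Our main result is the following.

\begin{theorem}\label{main}
Let $c_0=10^{-11}$. For every $\beta>0$ there is $k_0$ with the following property. Let $P$ be an oriented path of length $k\ge k_0$ with at least $\beta k$ defects within distance $c_0k$ of its middle. Then every oriented graph $D$ with $\delta^0(D)>k/2$ contains $P$.
\end{theorem}

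\begin{corollary}
There is $c>0$ such that, for all large $k$, Conjecture~\ref{conj} holds for
\begin{itemize}
\item[\textnormal{(i)}] every path with at most $ck$ blocks;
\item[\textnormal{(ii)}] every path whose blocks all have length at least three;
\item[\textnormal{(iii)}] all but at most $2^{(1-c)k}$ of the $2^k$ orientations.
\end{itemize}
\end{corollary}

\begin{proof}
Count the directed triples of consecutive arcs among the middle $2c_0k$ arcs. Each turn spoils two triples, which gives (i). A block of length $l\ge3$ contains at least $l/3$ triples, which gives (ii). In a random orientation, disjoint triples are directed independently with probability $1/4$, so (iii) follows from Chernoff's bound.
\end{proof}

Theorem~\ref{main} does not settle the whole conjecture. It leaves open small $k$, and paths with few defects near the middle.

The proof does not use the longest-path arguments of \cite{J,CHZ,GL}. We first show that, for any costs on the vertices, there are walks of any prescribed orientation whose average cost is at most about $1/k$ times the total cost. A random embedding turns any strict improvement on this bound, near the middle of $P$, into a copy of $P$. If no improvement is possible, then $D$ contains a nearly regular tournament on about $k$ vertices, and there we embed $P$ directly. Three general techniques are borrowed: exponential potentials from the multiplicative weights method \cite{AHK}, reweighting as in semi-random coloring arguments \cite{MR}, and ultraproducts of finite graphs \cite{ES}.

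Section 2 contains the proof of Theorem~\ref{main}, and Section 3 discusses the remaining cases.

\section{The proof of Theorem~\ref{main}}

For a sign $\sigma\in\{+,-\}$, the elements of $N^\sigma(v)$ are the \emph{$\sigma$-neighbors} of $v$. A \emph{word} is a sequence of signs. A walk $u_0u_1\ldots u_s$ \emph{follows} $\sigma_1\ldots\sigma_s$ if $u_i\in N^{\sigma_i}(u_{i-1})$ for all $i$. Read backwards, it follows the \emph{reversed word} $(-\sigma_s)\ldots(-\sigma_1)$. We write $z_+=\max\{z,0\}$ and $w(B)=\sum_{v\in B}w(v)$, and omit floors and ceilings that do not matter.

We need one result on spanning paths. An oriented graph as below is a robust outexpander \cite[Lemma 13.1]{KO}, and DeBiasio and Treglown \cite[Theorem 5.3]{DT} proved the conclusion for robust outexpanders of linear minimum semi-degree.

\begin{theorem}[\cite{DT,KO}]\label{ham}
Let $G$ be an oriented graph of sufficiently large order $n$ with $\delta^0(G)\ge2n/5$. Then $G$ contains every oriented path on $n$ vertices, with any prescribed first vertex.
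\end{theorem}

Suppose that Theorem~\ref{main} fails for some $\beta$, so that there are counterexamples $(D,P)$ with $k$ arbitrarily large. Put $V=V(D)$ and $d=\lfloor k/2\rfloor+1$, so $\delta^0(D)\ge d$. Adding an arc to $P$ if necessary, we assume that $P$ has exactly $2d$ vertices, in \emph{positions} $1,\ldots,2d$. Throughout, $d$ is large and asymptotic notation refers to $d\to\infty$.

\subsection{Nearly regular tournaments}

\begin{claim}\label{tour}
Let $\varepsilon=10^{-7}$. There is no set $K_0\subseteq V$ with $|K_0|\le(2+\varepsilon)d$ and $\delta^0(D[K_0])\ge(1-\varepsilon)d$.
\end{claim}

\begin{proof}
Suppose that $K_0$ exists. Then $|K_0|>2(1-\varepsilon)d$, and each vertex of $K_0$ is non-adjacent to at most $3\varepsilon d$ others in $K_0$. By Theorem~\ref{ham}, $r_0=2d-|K_0|$ is positive. Let $m=d/1000$. It suffices to embed the last $m$ arcs of $P$ as a path $Q$ that starts at some $x\in K_0$ and has at least $r_0$ vertices outside $K_0$. Indeed, $(K_0\setminus V(Q))\cup\{x\}$ then has at least $2d-m$ vertices and minimum semi-degree at least $0.99d$, so Theorem~\ref{ham} supplies the rest of $P$.

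We use the following connecting property.
\begin{itemize}
\item[$(*)$] Let $a\ne b$ have at least $d/10$ neighbors in $K_0$ of signs $\sigma_1$ and $-\sigma_4$, respectively. Then some path from $a$ to $b$ follows $\sigma_1\sigma_2\sigma_3\sigma_4$ and has its interior in $K_0$, avoiding any given $d/500$ vertices.
\end{itemize}
To see this, choose disjoint sets $A,B$ of $d/25$ allowed neighbors of $a$ and $b$, of these signs. Some vertex of $A$ has at least $(1-\varepsilon)d-|A|/2$ $\sigma_2$-neighbors in $K_0\setminus A$. The vertices of $A$ outside $N^{\sigma_2}(A)$ are pairwise non-adjacent, so there are at most $3\varepsilon d+1$ of them. Hence $|N^{\sigma_2}(A)\cap K_0|\ge1.015d$, and likewise for $N^{-\sigma_3}(B)$. These two sets share at least $0.02d$ vertices of $K_0$, which proves $(*)$.

Let $K\supseteq K_0$ consist of all vertices with at least $d/10$ in-neighbors and $d/10$ out-neighbors in $K_0$. If $|K|\ge2d$, we use $(*)$ to visit $r_0$ vertices of $K\setminus K_0$. So let $r=2d-|K|\ge1$. We shall collect $r$ vertices outside $K$, and then visit all unused vertices of $K\setminus K_0$.

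We build $Q$ through at most $2r_0$ tasks, each of which uses $(*)$ to reach a given vertex at a suitable position. Between tasks we walk inside $K_0$. We always avoid used vertices and vertices reserved for later tasks. At a vertex outside $K_0$, we return to $K_0$ if the vertex has at least $d/10$ neighbors of the required sign there, and otherwise we step to a vertex outside $K$. Once $r_0$ vertices outside $K_0$ have been used, we finish greedily. In each case below there are at least $m/20$ suitable positions. Each task, and each step outside $K_0$, uses up at most ten of them, so we do not run out.

\medskip\noindent\textbf{Case 1.} Fewer than $m/10$ of the last $m$ vertices of $P$ are through vertices.

Let $X$ be the set of vertices outside $K$ used so far, and suppose $|X|<r$. An unused vertex $v\in K_0$ has at least $2d$ neighbors, so it has a $\sigma$-neighbor $u\notin K\cup X$ for some $\sigma$. Both signs occur at each turn. So we can reach $v$ just before a step of sign $\sigma$, and then move to $u$. Repeat until $|X|\ge r$.

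\medskip\noindent\textbf{Case 2.} At least $m/10$ of them are through vertices.

Reversing all arcs of $D$ and $P$ if necessary, at least $m/20$ of these are entered and left by steps of sign $+$. Let $O$ be the set of vertices outside $K$ with at least $d/10$ in-neighbors in $K_0$. A vertex of $O$ has fewer than $d/10$ out-neighbors in $K_0$. Placing it at one of these positions therefore collects two vertices outside $K$. We may thus assume that $r'=r-2|O|\ge1$.

For each $v\in K$ choose $(d-|N^+(v)\cap K|)_+\le0.9d$ arcs from $v$ to $V\setminus K$. This gives at least $|K|(r+1)/2$ arcs, of which at least $|K|(r'+1)/2\ge(1-\varepsilon)(r'+1)d$ avoid $O$. No vertex lies in more than $0.9d$ of the latter arcs, so by K\H{o}nig's theorem they include a matching of size $r'$. Using these arcs and the vertices of $O$, we collect $r'+2|O|=r$ vertices outside $K$.
\end{proof}

\subsection{Walks of small cost}

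Let $w,c:V\to[0,\infty)$ be weights and costs, let $C=\sum_v w(v)c(v)$, and let $\Delta>0$. For $f:V\to\mathbb R$ and $b\ge\max f$, put
\[
\Phi(f,b)=2\Delta b+\sum_v w(v)\,(f(v)+c(v)-b)_+ .
\]
The factor $2$ comes from the absence of directed $2$-cycles.

\begin{lemma}\label{step}
Let $\sigma$ be a sign, $b\ge\max f$ and $b'=\max f'$. Suppose that whenever $f'(v)>x>b$, the $\sigma$-neighbors $u$ of $v$ with $f(u)+c(u)>x$ have total weight at least $\Delta$. Then $\Phi(f',b')\le\Phi(f,b)+C$.
\end{lemma}

\begin{proof}
The sum in $\Phi$ lies in $[0,C]$, so we may assume $b'>b$. For $b<x<b'$ let $S=\{f+c>x\}$ and $T=\{f'>x\}\ne\emptyset$. If $w(S\cap T)>0$, averaging over $S\cap T$ with the weights $w$ gives
\begin{equation}\label{half}
\Delta\le \tfrac12w(S\cap T)+w(S\setminus T),
\end{equation}
since $D$ is oriented. If $w(S\cap T)=0$, then any vertex of $T$ shows that (\ref{half}) holds. Thus $2\Delta\le w(S)+w(S\setminus T)$. A vertex $v$ lies in $S\setminus T$ for a set of values $x$ of measure at most
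\[
\min\{c(v),\,b'-f'(v)\}=c(v)-(f'(v)+c(v)-b')_+ .
\]
Integrating over $x\in(b,b')$ proves the lemma.
\end{proof}

\begin{lemma}\label{cheap}
Let $\sigma_1\ldots\sigma_L$ be a word and $\varrho>0$. For all $i$ and $v$, let $N_i(v)\subseteq N^{\sigma_i}(v)$ be empty or of weight at least $\Delta+\varrho$. Then each non-empty $N_i(v)$ has a subset $A_i(v)$ of weight at least $\varrho$ such that every walk $u_0\ldots u_s$ with $u_i\in A_i(u_{i-1})$ for all $i$ satisfies
\[
c(u_1)+\dots+c(u_s)\le(s+2)C/(2\Delta).
\]
\end{lemma}

\begin{proof}
Put $z=C/(2\Delta)$ and $f_L=0$. Given $f_i$ and $N_i(v)\ne\emptyset$, let $x$ be least such that $A_i(v)=\{u\in N_i(v):f_i(u)+c(u)\le x\}$ has weight at least $\varrho$, and put $f_{i-1}(v)=\max\{x,(L-i+1)z\}$. If $N_i(v)=\emptyset$, put $f_{i-1}(v)=(L-i+1)z$. Let $b_i=\max f_i$.

We show by downward induction that $\Phi(f_i,b_i)\le(L-i+2)C$. This is clear for $i=L$. For the step, let $b=\max\{b_i,(L-i+1)z\}$. For either value of $b$ we have $\Phi(f_i,b)\le(L-i+2)C$, and Lemma~\ref{step} applies with $f'=f_{i-1}$.

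Hence $f_0\le(L+2)z$. The walk has cost at most $f_0(u_0)-f_s(u_s)\le(s+2)z$.
\end{proof}

\subsection{Extending a random path}

A \emph{configuration} consists of a set $U$ of \emph{used} vertices and a \emph{load} $\ell(v)\in[0,1)$ for each vertex. The \emph{weight} $w(v)$ is $0$ on $U$ and $1/(1-\ell(v))$ elsewhere. Bounds on loads refer to unused vertices. A \emph{move into $A$}, where $A$ is a set of at most $d$ unused vertices, does three things: it chooses $u\in A$ with probability $w(u)/w(A)$, adds $u$ to $U$, and raises every load in $A$ by $1/w(A)$. All our configurations have $|U|\le2d$, and arise from zero loads by at most $2d$ moves and by marking vertices as used.

A move preserves the expectation of each weight, because
\[
\Big(1-\frac{w(v)}{w(A)}\Big)\frac1{1-\ell(v)-1/w(A)}=w(v)\qquad(v\in A).
\]
In our moves $w(A)=\Omega(d/\log d)$ and the loads are bounded away from $1$, so a move changes the weight of any set by $O(1)$. By Azuma's inequality,
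\begin{equation}\label{azuma}
\Pr\big(\text{the moves ever lower }w(B)\text{ by }d^{0.97}\text{ in total}\big)\le\exp(-d^{0.93})
\end{equation}
for every fixed set $B$.

A probability is \emph{negligible} if it is at most $\exp(-d^a)$ for some constant \emph{exponent} $a>4/5$. Negligible events remain negligible after conditioning on an event of probability $\exp(-O(d^{a'}))$, provided that $a'$ is smaller than the exponents in use. A random configuration is \emph{$\delta$-balanced} if, uniformly over fixed sets $B$ with $|B|\le d$, the event $w(B)<|B|-(\delta+o(1))d$ has negligible probability.

The order of $D$ is not bounded in terms of $d$, so we cannot take a union bound over all neighborhoods. The next lemma deals with this.

\begin{lemma}\label{ext}
Fix $\varepsilon>0$ and $\delta,\kappa\in[0,10^{-3}]$. Consider a $\delta$-balanced configuration with loads at most $\ell_0$, a fixed used vertex $y_0$, and a fixed word $\sigma_1\ldots\sigma_s$. Put
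\[
\Lambda(t)=\ell_0+\frac{t}{2(1-2\delta)d}+50\kappa,
\]
and assume that $s\le(1-2\delta-\varepsilon)d$ and $\Lambda(s)\le1-\varepsilon$. For every $v$ reachable from $y_0$ through the earlier lists, fix a list $N_i(v)\subseteq N^{\sigma_i}(v)$, of size $d/40$ if $i\le\kappa d$ and of size $d$ otherwise.

Then some sequence of moves builds, with probability $1-o(1)$, a path of length $s$ from $y_0$ through these lists. Conditioned on success, for each $t\le s$ the configuration after $t$ moves is $\delta$-balanced and has loads at most $\Lambda(t)+o(1)$.
\end{lemma}

Unless stated otherwise, we apply the lemma with $\kappa=0$ and arbitrary lists.

\begin{proof}
Put $j=d^{1/5}$, $R=d^{2/5}$ and $\lambda=\log^2d$. Let $\xi\to0$ be at least $1/\log d$ and at least four times the $o(1)$ term in the definition of balance. Put $q=(\delta+\xi)d$. Append $R$ arbitrary letters to the word, with lists of size $d$. The process will be cut off after $s$ moves.

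\medskip\noindent\emph{The process.} We work in rounds and maintain two sets $W$ and $F$, initially empty. Consider a round that starts at $y$ after $t$ moves. A vertex has \emph{depth} $i$ if it can be reached from $y$ through the lists $N_{t+1},\ldots,N_{t+i}$. It may have several depths. Write $N(v,i)=N_{t+i+1}(v)$.

The \emph{mass} of a vertex is $1$ if it is used, and its load otherwise. Masses never decrease, and their total is at most $4d$. As long as some $v$ of depth $i<R$ is such that $N(v,i)\setminus W$ has mass at least $d^{3/5}$, add $N(v,i)$ to $W$. This happens at most $4d^{2/5}$ times in the whole process, so $|W|\le4d^{7/5}$.

Call $v$ a \emph{target} at depth $i$ if $i\ge j$ and $v\in W$. We define \emph{escaping} vertices by downward induction. At depth $R$ they are the non-targets. At depth $i<R$ they are the non-targets $v$ such that $N(v,i)\setminus F$ contains $q$ vertices that are escaping at depth $i+1$. In that case let $E(v,i)$ be the first $q$ of these in a fixed ordering of $V$.

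If $y$ is escaping at depth $0$, the round is \emph{free}. It consists of $R$ moves, from $v$ at depth $i$ into the unused part of $E(v,i)$. A move is \emph{deep} if $i+1\ge j$. In a deep move we allow only vertices whose mass was at most $d^{-1/5}$ when the round began. At the end of the round, its $R$ new vertices are added to $F$.

Otherwise the round is \emph{forced}. For a non-escaping non-target $v$ at depth $i$, let $E(v,i)$ be the set of vertices of $N(v,i)\setminus F$ that are non-escaping at depth $i+1$. Then $|E(v,i)|\ge|N(v,i)|-|F|-q$. Apply Lemma~\ref{cheap} to these lists, with all other lists empty, using the current weights and
\[
c=e^{\lambda\ell}-1,\qquad \varrho=\xi d,\qquad \Delta=d_t-|F|-(2\delta+3\xi)d .
\]
Here $d_t=d/40$ if $t<\kappa d$, and $d_t=d$ otherwise. Move into the unused parts of the resulting sets until a target is reached. This takes between $j$ and $R$ moves.

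We abort if a load exceeds $1-\varepsilon/2$, or if at the start of a round one of its sets $B=E(v,i)$ satisfies
\begin{equation}\label{bad}
w(B)<|B|-(\delta+\xi/2)d .
\end{equation}
Until then, Lemma~\ref{cheap} is applicable and all moves are into sets of weight at least $\xi d/3$. For a deep move, note that $E(v,i)$ avoids $W$, so at most $d^{4/5}+R$ of its vertices are disallowed. The allowed ones have weight $1+O(d^{-1/5})$. Hence a deep move chooses any given vertex with probability at most $(1+O(d^{-1/5}\log d))/q$.

\medskip\noindent\emph{Event (\ref{bad}) is unlikely.} The \emph{transcript} at the start of a round, taken after enlarging $W$, records the following:
\begin{itemize}
\item for each enlargement of $W$, its round and a route through the lists to the vertex responsible;
\item for each earlier forced round, its length and its last vertex, which lies in $W$;
\item for each earlier free round, all its vertices.
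\end{itemize}
It determines $t,y,W,F$, and hence the at most $Rd^R$ sets $B$ to be tested. Let $n(\tau)$ be the number of deep moves in a transcript $\tau$. Given the preceding entries, each deep move has $q$ possible outcomes. There are $O(d^{4/5})$ rounds, $O(d^{4/5})$ non-deep moves in free rounds, and $O(d^{2/5})$ routes of length at most $R$. Therefore
\begin{equation}\label{count}
\sum_\tau\Big(\frac{1+O(d^{-1/5}\log d)}{q}\Big)^{n(\tau)}\le\exp\big(O(d^{4/5}\log d)\big).
\end{equation}

Fix $\tau$ and one of its sets $B$. Consider the auxiliary process that runs as above, except that in free rounds it takes the vertices prescribed by $\tau$. It stops if this is impossible or if it departs from $\tau$. The real probability of a history with transcript $\tau$ is at most its auxiliary probability times the term of $\tau$ in (\ref{count}). In the auxiliary process, free rounds do not lower $w(B)$, since $B\cap F=\emptyset$, and forced rounds consist of ordinary moves. By balance and Azuma's inequality as in (\ref{azuma}), event (\ref{bad}) has negligible auxiliary probability. Summing over $\tau$ and $B$ shows that its real probability is negligible as well.

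\medskip\noindent\emph{The loads.} Let $\Psi=d^3+\sum_v w(v)(e^{\lambda\ell(v)}-1)$. Initially $\log\Psi\le\lambda\ell_0+O(\log d)$. Any move multiplies $\Psi$ by at most $1+O(\lambda/(\xi d))$, and a deep move adds only $O(\lambda)$. So the free rounds together raise $\log\Psi$ by $o(1)$.

In a forced round, let $\Psi_0\ge C$ be the starting value of $\Psi$. Loads change by $o(1/\lambda)$ during the round. A move into $A$ that chooses $u$ thus raises $\Psi$ in expectation by
\[
(e^{\lambda/w(A)}-1)\sum_{v\in A}w(v)e^{\lambda\ell(v)}=(1+o(1))\lambda\,\mathbb E[c(u)+1].
\]
By Lemma~\ref{cheap}, $c=O(R\Psi_0/d)$ on $A$, so the change in $\Psi$ is always $O(\lambda R\Psi_0/d)$. The round raises $\log\Psi$ by at most the sum of these changes divided by $\Psi_0$. Since $d(\lambda R/d)^2=o(1)$, Azuma's inequality gives the following with probability $1-o(1)$, at all times: the forced rounds have raised $\log\Psi$ by at most
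\[
1+(1+o(1))\lambda\sum\frac{c(u)+1}{\Psi_0},
\]
where the sum is over their moves.

By Lemma~\ref{cheap}, a completed forced round of length $l\ge j$ contributes at most $(1+o(1))l/(2\Delta)$ to this sum, and an unfinished one contributes $o(1)$. Rounds starting before step $\kappa d$ have $\Delta\ge d/100$ and contribute at most $50\kappa+o(1)$. If $z$ of the first $t$ moves lie in free rounds, the other forced rounds contribute at most
\[
\frac{t-z}{2((1-2\delta)d-z)}+o(1)\le\frac{t}{2(1-2\delta)d}+o(1),
\]
because $t\le(1-2\delta-\varepsilon)d$. Every load is at most $\lambda^{-1}\log\Psi$, and hence at most $\Lambda(t)+o(1)$. So with probability $1-o(1)$ we never abort. Balance is preserved by (\ref{azuma}).
\end{proof}

Lemma~\ref{ext} needs a fixed starting vertex. We obtain one by conditioning, using the following observation.

\begin{observation}\label{stop}
Let $Q$ be a random set of at most $2d$ vertices, let $\pi(v)=\Pr(v\in Q)$, and let $a>4/5$. There is $\theta$ with $d^{(a+4/5)/2}\le\theta\le d^a$ such that the values $\pi(v)$ lying in $[e^{-4\theta},e^{-\theta})$ sum to $o(d)$.
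\end{observation}

Indeed, there are $\Omega(\log d)$ disjoint intervals of this form to choose from. We always take $a$ smaller than the exponents in use. Call $v$ \emph{heavy} if $\pi(v)\ge e^{-\theta}$, and \emph{light} if $\pi(v)<e^{-4\theta}$. There are at most $2de^\theta$ heavy vertices. With probability $1-o(1)$, the set $Q$ is \emph{typical}, meaning that only $o(d)$ of its vertices are neither heavy nor light.

Suppose that we condition on an event of probability at least $e^{-3\theta}$ on which $Q$ is typical. A fixed set of size at most $d$ then contains a light vertex of $Q$ with probability at most $de^{-\theta}$. Consequently,
\begin{equation}\label{mark}
\text{marking non-heavy vertices of $Q$ as used preserves $\delta$-balance.}
\end{equation}

\subsection{The two sides of $P$}

A \emph{root} consists of a position $r$ of $P$ and a vertex $x\in V$. Reading $P$ from position $r$ towards each end gives two words, the \emph{sides}, whose lengths sum to $2d-1$. A \emph{partial side} is a path from $x$ that follows an initial segment of a side. A partial side can be completed greedily if the side has length at most $d$. On the shorter side, which has length at most $d-1$, the added vertices can also avoid any one given vertex.

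A side is \emph{$(\kappa,\kappa')$-dispersed} if there is a random partial side of length $\kappa'd$ on which each vertex appears after step $\kappa d$ with negligible probability. To say that a side is not dispersed means the following: for each $a>4/5$ and large $d$, every such random path has a vertex for which this probability exceeds $\exp(-d^a)$.

\begin{claim}\label{disp1}
Let $\kappa'\le1/10$, $\kappa=10^{-4}\kappa'$ and $|r-d|\le\kappa d$. Suppose that every partial side of length $\kappa'd$ can be completed. Then neither side is $(\kappa,\kappa')$-dispersed.
\end{claim}

\begin{proof}
We first partition $V$ into ten classes so that, inside each class, there are lists of size $d/40$ for the first $16\kappa d$ steps from $x$ along either side. Fix $d$ neighbors of each sign for each vertex, ignore all other neighbors, and choose the partition at random. For a given class, call a vertex \emph{$0$-bad} if it has fewer than $d/20$ neighbors of some sign in the class. Call it \emph{$i$-bad} if it is $0$-bad or has at least $d/40$ neighbors that are $(i-1)$-bad. By the inequalities of Chernoff and Markov, a vertex is $i$-bad with probability at most $81^i\cdot2e^{-d/80}$. Hence, for some partition, $x$ is not $16\kappa d$-bad for any class. This gives the lists.

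Suppose that some side is $(\kappa,\kappa')$-dispersed.

\medskip\noindent\emph{Step 1.} Let $\nu\in\{\kappa,4\kappa\}$. We show that if one side is $(\nu,\kappa')$-dispersed, then the other is $(4\nu,\kappa')$-dispersed, by a path whose first $4\nu d$ vertices after $x$ lie in any prescribed class.

Complete the given random path, and apply Observation~\ref{stop} to its vertices after step $\nu d$. Stop it at the first heavy vertex after that step, or at its end if there is none. The \emph{stopping data} are the position and identity of this heavy vertex, or the fact that there is none. With probability $1-o(1)$ the outcome is typical and the path stops after step $\kappa'd$. Condition on this and on the most likely stopping data, an event of probability at least $e^{-2\theta}$. Mark the stopped path as used. By (\ref{mark}), we obtain a $\nu$-balanced configuration with zero loads.

Finish this side by Lemma~\ref{ext}. Then use Lemma~\ref{ext} to make $\kappa'd$ steps on the other side, the first $4\nu d$ of them inside the prescribed class. Let $a>4/5$ be smaller than the exponents in use. Suppose that some vertex appears after step $4\nu d$ with probability at least $\exp(-d^a)$. Condition on its appearing at its most likely such step, and truncate there. At most $(1-3\nu)d$ steps remain, and Lemma~\ref{ext} finishes the side, since the loads stay below
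\[
\frac{2-\kappa'}{2(1-2\nu)}+200\nu+o(1)<1-\frac{\kappa'}4 .
\]
This gives a copy of $P$. So there is no such vertex, as required.

\medskip\noindent\emph{Step 2.} Apply Step 1 twice. Give five classes to each side, and let each side choose one of its classes uniformly at random. We obtain independent random partial sides $Q_1,Q_2$ of length $\kappa'd$, with $Q_2$ on the shorter side. Each consists of $x$, then an initial \emph{zone} of at most $16\kappa d$ vertices, and then a part in which every vertex appears with negligible probability. The two zones are disjoint, and a given vertex lies in either one with probability at most $1/5$.

Complete $Q_1$ and stop it as in Step 1, with threshold $\theta_1$. Let $y_1$ be the heavy vertex at which it stops, if there is one, and let $y^*$ be a most likely value of $y_1$. Complete $Q_2$ greedily, avoiding $y^*$, and stop it in the same way, with threshold $\theta_2$ and heavy vertex $y_2$. With probability $1-o(1)$, both outcomes are typical and both paths stop after step $\kappa'd$. In that case $y_2\ne y^*$.

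By independence, the probability that a non-heavy vertex after the zone of one path lies on the other path is $o(1)$. Apart from this and $x$, the stopped paths can meet in three ways: $y_1$ lies in the zone of $Q_2$, or $y_2$ lies in the zone of $Q_1$, or $y_1=y_2$. The first two have probability at most $1/5$ each. The third has probability at most $1/2+o(1)$, since every value of $y_1$ other than $y^*$ has probability at most $1/2$. So with probability at least $1/10-o(1)$, the outcomes are typical, both paths stop after step $\kappa'd$, and they meet only in $x$. Call this event $\mathcal G$.

With probability $1-o(1)$, the stopping data of $Q_i$ take a value of probability at least $e^{-2\theta_i}$. So there are two such values given which $\mathcal G$ has probability at least $1/20$. Condition on these values and on $\mathcal G$. By independence, this multiplies the probability of any event concerning $Q_i$ alone by at most $20e^{2\theta_i}$. As in (\ref{mark}), marking both stopped paths as used gives a $32\kappa$-balanced configuration with zero loads. Each side has at most $(1+\kappa-\kappa')d$ steps left, and $(1-\kappa')/(1-64\kappa)<1$. Two applications of Lemma~\ref{ext} now give a copy of $P$, a contradiction.
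\end{proof}

From now on, $\kappa'=10^{-6}$ and $\kappa=10^{-10}$.

\begin{claim}\label{disp2}
If $|r-d|\le\kappa d$, then neither side is $(\kappa,\kappa')$-dispersed.
\end{claim}

\begin{proof}
For roots in position $d$, both sides can be completed greedily. By Claim~\ref{disp1}, their sides are not $(10^{-5},1/10)$-dispersed.

For the given root, it suffices by Claim~\ref{disp1} to complete any partial side of length $\kappa'd$ on the longer side. Such a path passes through position $d$, say at the vertex $x'$. Marking it as used gives a $\kappa'$-balanced configuration. Extend it by $d/10$ steps using Lemma~\ref{ext}, and view the result from the root $(d,x')$. It does not witness dispersion. So we may condition on a fixed vertex at a fixed step, more than $10^{-5}d$ steps after $x'$, and truncate there while keeping balance. At most $(1-10^{-5})d$ steps remain, and Lemma~\ref{ext} completes the side.
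\end{proof}

A path with $2m$ arcs would ordinarily produce loads of about $m/d$. We next show that, near the middle of $P$, one cannot do better.

\begin{claim}\label{gain}
Let $|r-d|\le\kappa d/2$ and $m\le\kappa d$, and let $\eta>0$ be a constant. Start from $U=\{x\}$ and zero loads. Consider a sequence of moves into sets of weight $\Omega(d)$ that keeps all loads at most $1/2$ and builds both sides up to length $m$. Then it is not the case that, with probability $1-o(1)$, all final loads are at most $m/d-\eta$.
\end{claim}

\begin{proof}
Suppose otherwise, and condition on this event. The configuration is $0$-balanced by (\ref{azuma}). Extend both sides greedily and disjointly to length $\kappa'd$, and apply Observation~\ref{stop} to the set of added vertices. If the added part of one side had no heavy vertex with probability at least $1/3$, then conditioning on this would show that the side is dispersed, contrary to Claim~\ref{disp2}. So with probability at least $1/3$ both added parts contain a heavy vertex.

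Stop each side at its first added heavy vertex. Condition on typicality and on the most likely stopping data, an event of probability at least $e^{-3\theta}$. Mark the retained vertices as used. By (\ref{mark}), the configuration is still $0$-balanced, and the loads are unchanged.

Now treat the sides in turn. If a side has length less than $\kappa d$, extend it to length $\kappa'd$ by Lemma~\ref{ext}. By Claim~\ref{disp2}, we may then condition on a fixed vertex at a fixed step after $\kappa d$, and truncate there. In either case at most $(1-\kappa/2)d$ steps remain, and Lemma~\ref{ext} finishes the side. The lemma is applicable throughout, because the loads never exceed
\[
\frac md-\eta+\frac{2d-2m}{2d}+o(1)=1-\eta+o(1).
\]
We obtain a copy of $P$, a contradiction.
\end{proof}

\subsection{Words for which the cost bound is tight}

Let $\sigma_1\ldots\sigma_L$ be a word, $c:V\to[0,\infty)$, $C=\sum_v c(v)$ and $\rho>0$. Put $f_L=0$. Let $A_i(v)$ consist of $\rho d$ $\sigma_i$-neighbors of $v$ with the smallest values of $f_i+c$, and let $f_{i-1}(v)$ be the largest of these values. Put $b_i=\max f_i$. By Lemma~\ref{step}, with unit weights and $\Delta=(1-\rho)d$, the \emph{slack}
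\[
s_i=\Phi(f_i,b_i)+C-\Phi(f_{i-1},b_{i-1})
\]
is non-negative. Summing over $i$ gives
\begin{equation}\label{slack}
0\le s_1+\dots+s_L\le(L+1)C-2\Delta b_0 .
\end{equation}
Every walk of length $L$ through the sets $A_i(v)$ has cost at most $b_0$, not counting its first vertex.

\begin{claim}\label{tight}
Let $n\ge2/\beta+2$ be fixed. For large $d$ there are
\begin{itemize}
\item a word $\tau$ with $4n$ letters, with a defect of length at most $2/\beta$ starting at its middle,
\item a constant $\rho\le1/n$ and a function $c$ with $C=2d$, and
\item two words containing $\tau$ and its reversed word, respectively,
\end{itemize}
such that $s_i\le d/n$ at every letter of these two copies.
\end{claim}

\begin{proof}
Distinct defects share no arc, so at least $\beta k/2$ of the given defects have length at most $2/\beta$. Hence, for some $\varphi=\varphi(n,\beta)>0$, one word $\tau$ as above has $10\varphi d$ disjoint copies within distance $\kappa d/2$ of position $d$. Put $\eta=\varphi/(6n)$. Choose $\rho$ and $1/L$ small compared with $\varphi\eta$, and let $\gamma=\min\{\rho/10,\kappa/10\}$.

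By averaging, some interval of length $\gamma d$ contains $10\varphi\gamma d$ of the copies. Take a root at their median. Let $m=L\lfloor\gamma d/L\rfloor$, and cut the first $m$ letters of each side into \emph{windows} of length $L$. A window is \emph{rich} if it contains at least $\varphi L$ of the copies. On one side these read as $\tau$, and on the other as its reversed word. At most $\gamma d/L+L$ copies on each side lie in no single window, so each side has at least $\varphi\gamma d/L$ rich windows.

Say that a window is \emph{tight for $c$} if $C>0$ and $b_0\ge(1-\eta)LC/(2d)$. Suppose first that no $c$ is tight for a rich window on each side. We embed the windows of each side in order, in rounds. The $i$th rich windows of the two sides share a round, for $i\le\varphi\gamma d/L$, and every other window has a round of its own. Let $\lambda=\log^2d$. In each round we take $c=e^{\lambda\ell}-1$, computed at its start, and move into the unused parts of the sets $A_i(v)$. These parts have at least $\rho d/2$ vertices, so the loads stay below $1/2$.

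Let $\Psi=d^3+\sum_v(e^{\lambda\ell(v)}-1)$. Since unused vertices have weight at least $1$, a move that chooses $u$ raises $\Psi$ in expectation by at most $(1+o(1))\lambda\,\mathbb E[c(u)+1]$. Also $C\le\Psi$. By (\ref{slack}), each window has $b_0\le(L+1)C/(2(1-\rho)d)$, and in a shared round one of the two windows is not tight. Multiplying over the rounds, we get
\[
\frac{\log\mathbb E\Psi}{\lambda}\le\frac{2m}{L}\cdot\frac{L+1}{2(1-\rho)d}-\frac{\varphi\gamma d}{L}\cdot\frac{\eta L}{2d}+o(1)\le\frac md-\frac{\varphi\gamma\eta}4 .
\]
By Markov's inequality, with probability at least $1-1/d$ all loads are at most $m/d-\varphi\gamma\eta/5$. This contradicts Claim~\ref{gain}.

So some $c$ is tight for a rich window on each side. Scale it so that $C=2d$. By (\ref{slack}), each of the two windows has total slack at most $6\eta Ld$. One of its $\varphi L$ copies therefore has total slack at most $6\eta d/\varphi=d/n$.
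\end{proof}

\subsection{The limit structure}

For each $n$ take a counterexample with $d\ge n$ to which Claim~\ref{tight} applies, and form the ultraproduct along a non-principal ultrafilter. Let $\mu$ be the Loeb measure on its vertex set obtained from $|\cdot|/d$. We use the standard properties of this measure, including Fubini's theorem on sets of finite measure; see \cite{ES}. Sets and functions are compared up to null sets. Every neighborhood has measure at least $1$. A \emph{tournament} is a set of finite measure in which almost all pairs are adjacent.

The words $\tau$ converge to a two-way infinite word $(\sigma_i)$ with a defect. Let $c$, $p_i$ and $\alpha_i$ be the limits of $c$, $b_i-f_i$ and $b_{i-1}-b_i$, where $p_i$ may take the value $\infty$. Put
\[
h_i=(c-p_i)_+,\qquad g_i=\min\{c,p_i\}=c-h_i,\qquad K=\{c>0\}.
\]
In the finite graphs, $s_i=\sum h_i+\sum g_{i-1}-2\Delta\alpha_i$ and $\sum h_i+\sum g_i=2d$. Since $s_i=o(d)$, in the limit we have
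\begin{equation}\label{lim1}
0\le\alpha_i\le2,\qquad\alpha_i+\alpha_{i+1}\ge1,\qquad\int c\le2,\qquad\int h_i+\int g_{i-1}\le2\alpha_i .
\end{equation}
Each $p_i$ vanishes somewhere. Since $\rho\to0$, every $v$ with $p_{i-1}(v)<\infty$ satisfies
\begin{equation}\label{lim2}
c(u)-p_i(u)\ge\alpha_i-p_{i-1}(v)\quad\text{for almost all }u\in N^{\sigma_i}(v).
\end{equation}
The reversed word has data with the same properties, and with \emph{the same function $c$}.

For $0<x<\alpha_i$ define
\begin{gather*}
S_i(x)=\{h_i>x\},\qquad T_i(x)=\{p_{i-1}<\alpha_i-x\},\\
Y_i(x)=S_i(x)\cap T_i(x),\qquad Z_i(x)=S_i(x)\setminus T_i(x).
\end{gather*}
By (\ref{lim2}), every $v\in T_i(x)$ has $N^{\sigma_i}(v)\subseteq S_i(x)$. As in (\ref{half}), it follows that $\mu(Y_i(x))+2\mu(Z_i(x))\ge2$. Integrating as in Lemma~\ref{step} gives the reverse of the last inequality in (\ref{lim1}). So equality holds throughout that calculation, which means the following.
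\begin{itemize}
\item[(E1)] $h_i\le\alpha_i$ and $g_{i-1}=(h_i-(\alpha_i-p_{i-1})_+)_+$. Hence $e_i:=h_i-g_{i-1}\ge0$ and $Y_i(x)=\{e_i>x\}$.
\item[(E2)] $\int h_i+\int g_{i-1}=2\alpha_i$.
\item[(E3)] For almost all $x$, the set $Y_i(x)$ is a tournament, $\mu(S_i(x))=1+\mu(Y_i(x))/2$, and almost every $v\in Y_i(x)$ has $Z_i(x)\subseteq N^{\sigma_i}(v)$.
\end{itemize}

We shall find a tournament of measure $2$ in which almost every vertex has in- and out-degree $1$. Such a set agrees, up to a null set, with an ultraproduct of finite sets. After deleting their few vertices of small degree, these finite sets contradict Claim~\ref{tour}. So suppose that there is no such tournament.

\medskip\noindent\textbf{Case A.} $e_i=0$ for all $i$.

Then $h_i+h_{i-1}=c$, so $h_{i+2}=h_i$. By (E3), $h_i=\alpha_i\mathbf 1_{S_i}$, where $\mu(S_i)=1$ if $\alpha_i>0$, and $S_i=\emptyset$ otherwise. In particular $\alpha_{i+2}=\alpha_i$.

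Suppose that $S_i$ and $S_{i+1}$ both have measure $1$ and are different. On $S_i\setminus S_{i+1}$ we have $g_i=h_{i+1}=0$ and hence $p_i=0$. By (\ref{lim2}), these vertices have $N^{\sigma_{i+1}}=S_{i+1}$. Likewise, the vertices of $S_{i+1}\setminus S_i$ have $N^{\sigma_i}=S_i$. Thus $\sigma_{i+1}=-\sigma_i$, and by periodicity this holds for all $i$. That is impossible for a word with a defect. Hence $\mu(K)=1$.

A defect has an even number of turns between its ends. So there is a sign $\sigma$ such that $\sigma_{i+1}=\sigma_{i+2}=\sigma$ for an index $i$ of each parity. Choose such an $i$ with $\alpha_i>0$. On $K$ we have $g_i=\alpha_{i+1}<c$, so $p_i=\alpha_{i+1}$. By (\ref{lim2}), almost every $\sigma$-neighbor $u\notin K$ of such a vertex has $p_{i+1}(u)=0$. A second use of (\ref{lim2}) gives $N^\sigma(u)\subseteq S_{i+2}=K$. Therefore
\begin{equation}\label{caseA}
\text{for almost all $z\in K$, almost all $u\in N^\sigma(z)\setminus K$ have $N^\sigma(u)=K$.}
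\end{equation}

\medskip\noindent\textbf{Case B.} Some $e_i$ is positive on a set of positive measure.

Then $\mu(K)>1$ by (E3). Every $\alpha_j$ is positive. Indeed, $\alpha_j=0$ would give $g_j=c$, hence $h_{j+1}=c$ and $e_{j+1}=0$, and then $\mu(K)=1$ by (E3).

\begin{claim}\label{top}
On every tournament contained in $K$, we have $h_j=\alpha_j$ for all $j$, and so $e_j=\alpha_j+\alpha_{j-1}-c$.
\end{claim}

\begin{proof}
The set $T_j(x)\setminus S_j(x)$ spans almost no arcs. Taking rational $x$, we see that $I_j=\{p_{j-1}=0,\ h_j<\alpha_j\}$ meets every tournament in a null set.

Consider $v\in K\setminus I_j$ with $h_j(v)<\alpha_j$. Then $p_{j-1}>0$ and $g_{j-1}>0$ at $v$. If $p_{j-1}<\alpha_j$, then (E1) gives
\[
g_{j-1}=h_j+p_{j-1}-\alpha_j<\min\{h_j,p_{j-1}\}\le g_{j-1},
\]
which is absurd. So $p_{j-1}\ge\alpha_j$ and $g_{j-1}=h_j<p_{j-1}$. It follows that $h_j=c$ and $h_{j-1}=0<\alpha_{j-1}$. The same argument at index $j-1$ shows that $v\in I_{j-1}$, since $h_{j-1}(v)\ne c(v)$. Thus $K\cap\{h_j<\alpha_j\}\subseteq I_j\cup I_{j-1}$.
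\end{proof}

Put $Y_j=\{e_j>0\}$ and $Z_j=\{h_j>0\}\setminus Y_j$. Letting $x\to0$ in (E3), we find that $Y_j$ is a tournament with $\mu(Y_j)+2\mu(Z_j)=2$, and that
\begin{equation}\label{dom}
Z_j\subseteq N^{\sigma_j}(v)\subseteq Y_j\cup Z_j\quad\text{for almost all }v\in Y_j .
\end{equation}
If $\mu(Y_j(x))>0$, then $Z_j\subseteq S_j(x)$ by (\ref{dom}), and $Y_j\subseteq S_j(x)$ by Claim~\ref{top}. For almost all such $x$, (E3) then gives $Y_j(x)=Y_j$. So $e_j$, and with it $c$, is constant on $Y_j$. By Claim~\ref{top}, if $Y_j$ is not null, then
\begin{equation}\label{least}
\text{every tournament in $K$ on which $c\le c|_{Y_j}$ is contained in $Y_j$.}
\end{equation}
Hence all the non-null sets $Y_j$ are equal to one set $Y$. Let $y=\mu(Y)$, and let $c_Y$ be the value of $c$ on $Y$. If $y=2$, then (\ref{dom}) shows that $Y$ is the tournament we have excluded. So $0<y<2$.

Put $x_j=\alpha_j+\alpha_{j-1}-c_Y$, so that $\int e_j=yx_j$. By (E2),
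\[
\int c=\int h_j+\int g_j=\Big(\alpha_j+\frac{yx_j}2\Big)+\Big(\alpha_{j+1}-\frac{yx_{j+1}}2\Big)=c_Y+\frac{(2-y)x_{j+1}+yx_j}2 .
\]
The deviation of $x_j$ from the fixed point of this recurrence is multiplied by $-y/(2-y)$ at each step. The sequence is bounded and two-way infinite. So either it is constant, or $y=1$ and it has period two. In the latter case $\alpha_{j+1}-\alpha_{j-1}=x_{j+1}-x_j$ depends only on the parity of $j$, and so vanishes because the $\alpha_j$ are bounded. Thus $x_j$ is a positive constant, and $Y_j=Y$ for all $j$.

Outside $Y$ we have $h_j+h_{j-1}=c$, so $Z_{j+1}=Z_{j-1}$. This set has positive measure, so (\ref{dom}) gives $\sigma_{j+1}=\sigma_{j-1}$. Since the word has a defect, all its letters equal one sign $\sigma$. By (\ref{dom}) again, all the sets $Z_j$ coincide. Therefore
\begin{equation}\label{caseB}
\mu(K)=1+y/2<2,\qquad N^\sigma(v)\subseteq K\ \text{ for almost all }v\in Y .
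\end{equation}

\medskip
Finally, we apply the same analysis to the reversed word. It has the same set $K$, and the two cases are distinguished by whether $\mu(K)=1$. So it falls into the same case, with $-\sigma$ in place of $\sigma$.

In Case A, the vertices of $K$ have on average at most measure $1/2$ of $\sigma$-neighbors inside $K$. By (\ref{caseA}), there is therefore a set $A$ of finite positive measure, disjoint from $K$, whose vertices $u$ satisfy $N^\sigma(u)=K$. By Fubini's theorem, $A\subseteq N^{-\sigma}(z)$ for almost all $z\in K$. Now (\ref{caseA}) for $-\sigma$ gives $N^{-\sigma}(u)=K$ for almost all $u\in A$. This is impossible in an oriented graph.

In Case B, let $Y'$ be the tournament obtained from the reversed word. By (\ref{least}), one of $Y$ and $Y'$ contains the other. By (\ref{caseB}), almost every vertex of the smaller one has both of its neighborhoods inside $K$. So $\mu(K)\ge2$, contrary to (\ref{caseB}).

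These contradictions prove Theorem~\ref{main}.\hfill$\square$

\section{Remarks}

We have not optimized $c_0$, and the ultraproduct gives no explicit value of $k_0$.

The defects are needed only in Cases A and B, to exclude limit structures other than a regular tournament. Without defects, other structures do occur. In the blow-up of a long directed cycle with classes of size $d$, a path without defects may have to place every second vertex in a single class. Gao and Lo \cite{GL} give a further extremal example for anti-directed paths, built from tournaments on $d$ vertices. Claims~\ref{tour} and~\ref{gain} hold for every orientation. To prove Conjecture~\ref{conj} for all large $k$ by this method, it remains to embed paths with few defects near the middle in hosts that contain one of these other structures.

\end{document}
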